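\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\hh}{\mathsf h}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Perpetual Trapping of a Charged Particle]{Perpetual Trapping of a Charged Particle on a Riemannian Surface under an Arbitrary Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a particle of charge $e$ and unit speed in a smooth magnetic field $B$ on a closed surface. The field may have any critical set and may change sign, and no twist condition is imposed. We prove that $B^2$ varies by at most $C/e$ along every trajectory, for all times, unless $e$ lies in an exceptional set. The measure of the exceptional charges larger than $R$ decays faster than any power of $R$, and is $O(\exp(-cR^2))$ for analytic systems with nowhere vanishing field. The same holds near compact level sets on any oriented surface. The width $1/e$ and both bounds on the exceptional set are optimal.
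\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an oriented Riemannian surface with area form $\Omega$, and let $B$ be a real function on $M$. The metric and $B$ are $C^\infty$ throughout. A \emph{trajectory} of charge $e>0$ is a solution of
\begin{equation}\label{lorentz}
\nabla_t\dot q=-eB(q)\,\dot q^{\perp},\qquad |\dot q|=1,
\end{equation}
where $\perp$ is rotation by $\pi/2$. For large $e$ the particle gyrates on a small circle whose center creeps along a level curve of $B$. Averaging justifies this picture for long finite times (see \cite{RV}). For infinite times one needs invariant tori, as in Arnold's work on perpetual adiabatic invariance \cite{Ar}; see also \cite{Wi}.

Castilho \cite[Theorem 1.1]{Ca} proved that, for $B>0$ and all large $e$, particles are trapped forever near a regular level circle of $B$ on which
\begin{equation}\label{twist}
\frac{\partial^2B^{-1}}{\partial I^2}\neq0 .
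\end{equation}
Here $I$ is the action variable of the level circles for the form $\beta=B\Omega$, and (\ref{twist}) is the hypothesis of Moser's twist theorem. Asselle and Benedetti \cite{AB1,AB2} found circles satisfying (\ref{twist}) around the zero set of $B$, around degenerate strict extrema and extremal circles, and near saddles. They also treated constant fields. They pointed out that (\ref{twist}) can fail on all the circles around a non-degenerate extremum, so that the argument for \cite[Corollary 1.2]{Ca} breaks down.

In this work we remove (\ref{twist}), the regularity of the level set and the positivity of $B$. We treat all levels at once and find the exact order of the width of the trapping layer. A small set of charges has to be excluded, and we determine how small it can be taken. Write $|\cdot|$ for outer Lebesgue measure, and call $\EE\subset(0,\infty)$ \emph{negligible} if $|\EE\cap[R,\infty)|=O(R^{-n})$ for every $n$. Set
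$$\A_e(q,\dot q)=B(q)^2-\frac2e\,dB(\dot q^\perp).$$
To first order this is the value of $B^2$ at the guiding center. The results are the following.

\begin{Theorem}\label{main}
Let $B$ be any smooth function on $M$. Let $Q\subset M$ be a compact set each point of which lies on a compact connected component of a level set of $B$; for instance $Q=M$ if $M$ is closed. There are a constant $C$ and a negligible set $\EE$ such that, for $e\notin\EE$, every trajectory with $q(0)\in Q$ is defined on $\R$ and satisfies
\begin{equation}\label{bound}
\left|B(q(t))^2-B(q(0))^2\right|\le\frac Ce\qquad\text{for all }t\in\R .
\end{equation}
If $B$ has no zero on $Q$ and $\eta>0$ is given, $C$ and $\EE$ can be chosen so that also
\begin{equation}\label{fine}
\left|\A_e(q(t),\dot q(t))-\A_e(q(0),\dot q(0))\right|\le \frac C{e^{2-\eta}}\qquad\text{for all }t\in\R.
\end{equation}
If in addition the metric and $B$ are real analytic, one can arrange that
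$$|\EE\cap[R,\infty)|\le C\exp(-R^2/C).$$
\end{Theorem}

\begin{Corollary}\label{trap}
Let $L$ be any compact connected component of a level set of $B$. There is a negligible set $\EE$ with the following property. For every neighborhood $N$ of $L$ there are a neighborhood $N_0$ of $L$ and a number $e_*$ such that, for $e>e_*$ and $e\notin\EE$, the trajectories starting in $N_0$ never leave $N$.
\end{Corollary}

\begin{Corollary}\label{const}
If $M$ is closed and $B$ has no zero, then for a negligible set $\EE$
$$\lim_{e\to\infty,\ e\notin\EE}\ e\,\sup\left|B(q(t))^2-B(q(0))^2\right|=4\max_M|\nabla B|,$$
the supremum being taken over all trajectories of charge $e$ and all $t\in\R$.
\end{Corollary}

Neither bound on $\EE$ can be improved. For a field on the Euclidean plane minus the origin, let $\EE_\infty$ be the set of charges for which every level curve of $B$ is met by a trajectory that goes to infinity.

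\begin{Theorem}\label{sharp}
Consider the fields $B=f(\phi)/r$ with $f>0$, in polar coordinates. Their level sets are regular circles.
\begin{enumerate}
\item For every function $\varphi>0$ that decays faster than any power there is a smooth $f$ with $|\EE_\infty\cap[R,\infty)|\ge\varphi(R)$ for all large $R$.
\item For every $\kappa>0$ there is a real analytic $f$ with $|\EE_\infty\cap[R,\infty)|\ge\exp(-\kappa R^2)$ for all large $R$.
\end{enumerate}
\end{Theorem}

The proof of Theorem \ref{main} uses the charge in place of the twist. The ratio of the drift frequency to the gyration frequency is roughly proportional to $1/e^{2}$, so it moves with $e$ even when it is the same on all level circles. Two things are needed to make this work for every field. The first is a normal form valid to all orders down to $|B|\sim 1/\sqrt e$. We obtain it from the one in \cite{Ca,AB1} by treating the rescaled field strength as an independent variable. The second is a proof that the frequency ratio still moves on curves that pass very close to critical points. This comes from an integral identity and Yomdin's quantitative Sard theorem.

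In section \ref{s2} we localize the problem and select the levels that will carry invariant tori. Section \ref{s3} contains the normal form. In section \ref{s4} we adapt the KAM theorem and verify its non-degeneracy condition. Theorem \ref{main} and its corollaries are proved in section \ref{s5}, and Theorem \ref{sharp} in section \ref{s6}. Three technical lemmas are left to section \ref{s7}.

\section{The Local Problem for Large Charge}\label{s2}

We may assume that $M$ is connected and $B$ is not constant. Fix a compact component $L$ of a level set $\{B=B_0\}$. A compact component of a locally compact Hausdorff space has a basis of compact open neighborhoods. Hence $L$ has arbitrarily small relatively compact open neighborhoods $U$ in $M$ such that, for some $a>0$,
\begin{equation}\label{U}
|B-B_0|>3a\quad\text{on }\partial U .
\end{equation}
Fix one with $\overline U\ne M$, and take $3a<|B_0|$ if $B_0\neq0$. By compactness of $Q$, it suffices to prove Theorem \ref{main} for the trajectories starting in $U\cap\{|B-B_0|<a\}$.

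An open oriented surface is parallelizable. So there is a positive orthonormal frame $E_1,E_2$ near $\overline U$, which we take analytic in the analytic case. For $\theta\in\T=\R/2\pi\Z$ put $v=\cos\theta\,E_1+\sin\theta\,E_2$ and $v_\perp=\partial_\theta v$, with dual forms $v^*,v_\perp^*$. This gives coordinates $(q,\theta)$ on the unit tangent bundle, and we regard $v,v_\perp$ as tangent to the slices $\theta=$ constant. The Liouville form is $\lambda=v^*$, and
$$d\lambda=\kappa\,\Omega+d\theta\wedge v_\perp^*,\qquad \kappa=\kappa_1(q)\cos\theta+\kappa_2(q)\sin\theta .$$
With $\epsilon=1/e$, the lifts of the trajectories are the characteristics of
$$w_\epsilon=\epsilon\,d\lambda+\beta .$$
Hamiltonian vector fields are defined by $i_{X_H}\beta=-dH$. The characteristics of a form $\beta-dH\wedge d\theta$ are then the orbits of the Hamiltonian $H(q,\theta)$ with time $\theta$.

We work on one dyadic range of charges at a time. Write $\epsilon=\sigma s$, where $\sigma=2^{-j}$ and $s\in[1/2,3]$; in the end only $s\in[1,2]$ is needed. Fix $0<\eta\le1/4$ and a large constant $K$, and let
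$$J=\{b\ge K\sqrt\sigma:\ |b-B_0|\le2a\}.$$
To $b\in J$ we attach the numbers
$$\rho=\frac\sigma b,\qquad\tau=\frac\sigma{b^2},\qquad\nu=b\tau^2=\frac{\rho^2}b,\qquad\delta=\rho^{2-\eta},\qquad\ell=\frac\delta{10b}.$$
They satisfy
\begin{equation}\label{scales}
\tau\le K^{-2},\qquad \nu\le\rho\le\sqrt\sigma\le b,\qquad\nu=10\rho^\eta\ell,\qquad \ell\le\rho^{1-\eta},
\end{equation}
and $\delta,\ell\ge\sigma^2$ for small $\sigma$. Note that $\tau$ need not tend to zero with $\sigma$.

An integer $n$ will denote the order of the normal form. Constants $C$ and $O(\cdot)$ are independent of $\sigma,b,s,n$, and of $K$ until it is fixed in section \ref{s5}. Constants in $O_n(\cdot)$ may depend on $n$. We always choose $K$ large first, then $n$, and then $\sigma$ small. The letter $D$ stands for exponents that do not depend on $n$.

\begin{Definition}
A value $b\in J$ is \emph{admissible} if $|dB|\ge\delta$ on $\overline U\cap\{|B-b|\le\delta\}$.
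\end{Definition}

\begin{Lemma}\label{sard}
For small $\sigma$ there is a set $J_*$ of $O(\sigma^{-2})$ admissible values which meets every interval $[b,b+(\sigma/b)^{2-2\eta}]$ contained in $J$.
\end{Lemma}

\begin{proof}
We use a theorem of Yomdin \cite{Yo}: for a polynomial $P$ of degree $k$ on a disc of radius at most $1$, the values taken where $|dP|\le\delta$ are covered by $C_k$ intervals of length $\delta$. Cover $\overline U$ by $O(\delta^{-2/k})$ coordinate discs of radius $\delta^{1/k}$. On each, $B$ is $O(\delta)$-close in $C^1$ to its Taylor polynomial of degree $k$. Hence the closed $\delta$-neighborhood of $B(\overline U\cap\{|dB|\le\delta\})$ has measure $O(\delta^{1-2/k})$. For large $k$ this is $o(\rho^{2-2\eta})$.

Since $\delta$ decreases as $b$ grows, this neighborhood contains all non-admissible values of $J$ larger than $b$. Now pick one admissible value in each interval $[i\sigma^2,(i+1)\sigma^2]$ that contains one. As $\sigma^2=o(\rho^{2-2\eta})$, these values form the required set.
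\end{proof}

\section{The Perturbative Normal Form}\label{s3}

Let $Y=\overline U\times[1/2,2]$, with coordinates $(q,u)$. We identify
$$U_b=\{q\in\overline U:\ b/2\le B(q)\le2b\}$$
with the surface $\{B(q)=bu\}$ in $Y$. All the functions below will be uniformly smooth on $Y$, although their restrictions to $U_b$ are not.

\begin{Theorem}\label{nf}
Let $b\in J$. For $s\in[1/2,3]$ there is an embedding $\Lambda$ of $U_b\times\T$ in the unit tangent bundle such that
$$\Lambda^*w_\epsilon=\beta-dH\wedge d\theta,\qquad H=\frac{\epsilon^2}b\big(h(q,u,s)+P(q,u,\theta,s)\big)\Big|_{u=B/b},$$
with the following properties.
\begin{enumerate}
\item We have
\begin{equation}\label{h0}
h=h_0+\nu h_1,\qquad h_0=\frac1u\,\Gamma\!\left(\frac{s^2\tau^2|dB|^2}{u^4}\right),\qquad\|h_1\|_{C^{20}}=O_n(1),
\end{equation}
where $\Gamma$ is a universal function, analytic near $0$, with $\Gamma(0)=1/2$.
\item $\|P\|_{C^{20}}=O_n(\mu)$ with $\mu=\nu^n$. In the analytic case one can take $\mu=\exp(-1/(C\nu))$, and $n$ plays no role.
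\item The image of $\Lambda$ contains all points over $\overline U$ where $B>0$ and $|\A_e-b^2|\le\sigma$. Moreover $\A_e\circ\Lambda=B^2+O(\rho^2+b\delta)$.
\end{enumerate}
The norms are taken in the variables $(q,u,\theta,s)$.
\end{Theorem}

\begin{proof}
The first change of coordinates is that of \cite[Theorem 3.1]{Ca}, constructed by Moser's method as in \cite{AB1}. Let $\Psi_\epsilon$ be the flow, in the time $\epsilon$, of $Z_\epsilon=v_\perp/(B+\epsilon\kappa)$. Since
$$i_{Z_\epsilon}w_\epsilon=-\lambda-\frac{\epsilon\,d\theta}{B+\epsilon\kappa},$$
Cartan's formula gives
$$\Psi_\epsilon^*w_\epsilon=\beta-dH\wedge d\theta,\qquad H=\int_0^\epsilon\frac{\xi\,d\xi}{(B+\xi\kappa)\circ\Psi_\xi}.$$
Put $u=B/b$ and $\epsilon=b^2t$, so that the final time is $t=s\tau$. The flow becomes
\begin{equation}\label{lift}
\frac{dq}{dt}=\frac{b\,v_\perp}{u+bt\kappa},\qquad\frac{du}{dt}=\frac{dB(v_\perp)}{u+bt\kappa}.
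\end{equation}
We read (\ref{lift}) as a system on a neighborhood of $Y$. It preserves $B(q)-bu$, and it depends smoothly on $\theta$ and $b$, including at $b=0$. So its flow $\psi_t$ is defined for $|t|\le t_0$, with $t_0$ independent of $b$. For large $K$ this covers $t=s\tau$, and
$$H=\frac{\epsilon^2}b\,G,\qquad G(q,u,\theta,b,t)=\int_0^1\frac{\xi\,d\xi}{(u+b\xi t\kappa)\circ\psi_{\xi t}} .$$

Denote the mean over $\theta$ by $\av{\cdot}$. The function $G$ is invariant under $(\theta,t)\mapsto(\theta+\pi,-t)$ and equals $1/(2u)$ at $t=0$. Hence $\av G$ is even in $t$, and $\av G-\av G|_{b=0}$ is $bt^2=s^2\nu$ times a smooth function. For $b=0$ the point $q$ does not move and $u(t)^2=u^2+2t\,dB(v_\perp)$. Therefore
$$\av G|_{b=0}=\Big\langle\int_0^1\frac{\xi\,d\xi}{\sqrt{u^2+2\xi t|dB|\cos\theta}}\Big\rangle,$$
which has the form $h_0$ of (\ref{h0}).

Next we average. For a function $F(q,u)$ let $X^\Omega_F$ be the Hamiltonian field of $F(\cdot,u)$ for the form $\Omega$. The Hamiltonian field of $(\epsilon^2/b)F(q,B/b)$ for $\beta$ is the restriction to $U_b$ of $s^2\nu V_F$, where
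$$V_F=\frac1u\left(bX_F^\Omega+\partial_uF\,X_B^\Omega+dB(X_F^\Omega)\,\partial_u\right).$$
No negative power of $b$ appears in $V_F$. So the small parameter of the averaging is $\nu\le\sqrt\sigma$, and not $\tau$.

Start from $h=\av G$ and $P=G-\av G$. Given $h$ and $P$, let $\chi$ be the solution of $\partial_\theta\chi=P-\av P$ with $\av\chi=0$, and let $\phi_\xi$ be the flow of $s^2\nu V_\chi$ with $\theta$ frozen. By Cartan's formula, pulling back by $\phi_1$ replaces $h+P$ with $(h+P)\circ\phi_1-\int_0^1\partial_\theta\chi\circ\phi_\xi\,d\xi$. We write the result as $h_++P_+$, where $h_+=h+\av P$ and
\begin{equation}\label{step}
P_+=(h+P)\circ\phi_1-(h+P)-\int_0^1(\partial_\theta\chi\circ\phi_\xi-\partial_\theta\chi)\,d\xi .
\end{equation}

\begin{Lemma}\label{aver}
After finitely many steps $\|h-\av G\|_{C^{20}}=O_n(\nu)$ and $\|P\|_{C^{20}}=O_n(\mu)$. The flows used move points by $O_n(\nu)$ in total.
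\end{Lemma}

This lemma is proved in section \ref{s7}. It gives (1) and (2), with $\Lambda$ the composition of all the maps above.

The flows that make up $\Lambda$ move $q$ by $O(\rho)+O_n(\nu)$ and $u$ by $O(\tau)+O_n(\nu)$. At a point as in (3) we have $B^2=b^2+O(\sigma)$, so $u=1+O(\tau)$ and $B=b+O(\rho)$. By (\ref{U}) such a point is at a definite distance from $\partial Y$. The flows can therefore be run backwards from it inside $Y$, and it lies in the image. Finally $\A_e=b^2(u^2-2t\,dB(v_\perp))$, and (\ref{lift}) gives $\A_e\circ\psi_t=b^2(u^2+O(\tau^2))$. The averaging adds $O_n(b^2\nu)=o(b\delta)$. Since $b\tau=\rho$, this proves (3).
\end{proof}

\section{Invariant Tori without Twist}\label{s4}

We use the KAM theorem in the following classical form.

\begin{Theorem}[P\"oschel \cite{Po}; see also \cite{Bo}]\label{kam}
Let $\mathcal H_0$ be real analytic near the closure of an open ball $\mathcal O\subset\R^3$, with $\nabla\mathcal H_0$ a diffeomorphism onto its image. Let $\mathcal H$ be a smooth Hamiltonian on $\T^3\times\mathcal O$ with $\varepsilon=\|\mathcal H-\mathcal H_0\|_{C^{10}}$ small enough. Then $\T^3\times\mathcal O$ is covered by invariant tori, up to a set of measure $O(\sqrt\varepsilon)$. Each of them is a continuous graph over $\T^3$ and carries a dense orbit. The constants depend only on $\mathcal H_0$ and $\mathcal O$.
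\end{Theorem}

From it we deduce a statement with a parameter and no twist. The use of parameters in place of non-degeneracy goes back to Moser and Herman (see \cite{BHS}). Here we simply make the parameter an action variable.

\begin{Lemma}\label{param}
There is an absolute constant $D_0$ with the following property. Let $0<\gamma\le1/2$, and let $H=H_0(I,s)+H_1(x,I,\theta,s)$ be smooth for $x,\theta\in\T$, $|I|\le\gamma$ and $|s-s_0|\le2\gamma$. Put $\omega(s)=\partial_IH_0(0,s)$ and assume
$$\|H_0\|_{C^{12}}\le\gamma^{-1},\qquad|\omega'(s)|\ge\gamma,\qquad\|H_1\|_{C^{10}}\le\varepsilon .$$
Then for all $s\in[s_0-\gamma,s_0+\gamma]$ outside a set of measure $\gamma^{-D_0}\varepsilon^{1/4}$, no orbit of $H$, for the form $dI\wedge dx$ and the time $\theta$, joins $I=-\gamma$ and $I=\gamma$.
\end{Lemma}

\begin{proof}
We may assume $\varepsilon^{1/4}\le\gamma^{D_0}$. Replacing $x$ by $x-m\theta$, with $m$ the integer nearest to $\omega(s_0)$, we arrange $|\omega|\le3$. This multiplies the norms by at most a fixed power of $\gamma^{-1}$.

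Put $I=\sqrt\varepsilon\,y$ with $|y|\le6$. The Hamiltonian becomes $(H-H_0(0,s))/\sqrt\varepsilon=\omega(s)y+P$, where $\|P\|_{C^{10}}\le\gamma^{-C}\sqrt\varepsilon$. Multiply $P$ by a cut-off in $s$ which equals $1$ for $|s-s_0|\le\gamma$, take $z=\omega(s)$ as the parameter, and extend $P$ by zero to all $z$. The bound on $P$ persists with a larger $C$.

Let $E$ be conjugate to $\theta$, and let $\psi$ be a new angle conjugate to $z$. On the ball $\mathcal O$ of radius $5$ in the actions $(y,E,z)$ consider
$$\mathcal H=\exp\big(E+zy+P(x,y,\theta,z)\big),\qquad\mathcal H_0=\exp(E+zy).$$
The map $\nabla\mathcal H_0=\mathcal H_0\cdot(z,1,y)$ is a diffeomorphism onto its image, so Theorem \ref{kam} applies. The function $z$ is a first integral, hence constant on each torus. By Fubini's theorem, every $z\in[-3,3]$ outside a set of measure $\gamma^{-C}\varepsilon^{1/4}$ is the value of $z$ on some torus.

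The equations of $\mathcal H$ for $(x,y,\theta)$ are those of $zy+P$ multiplied by the positive factor $\mathcal H$. So the torus projects to an invariant set of $zy+P$ in $\{|y|<5\}$. This set contains a continuous graph $y=y(x,\theta)$, obtained by setting $\psi=0$. An orbit joining $y=-6$ and $y=6$ would meet the graph, and then could not leave $\{|y|<5\}$. Passing from $z$ back to $s$ costs a factor $\gamma^{-1}$ in measure.
\end{proof}

\subsection{Non-degeneracy in the charge}
Let $b$ be admissible, and define
$$\hh_s(q)=h(q,B(q)/b,s),\qquad S_s=\{q\in U_b:\ |\hh_s(q)-\tfrac12|\le\ell\}.$$

\begin{Lemma}\label{band}
The set $S_s$ lies in the interior of $U_b$, and $\ell/2\le|d\hh_s|\le C/b$ on it. It is a disjoint union of $O(\sigma^{-4})$ annuli which depend smoothly on $s$. Each is foliated by circles $\hh_s=c$, $|c-\frac12|\le\ell$, and contains a disc of radius $\sigma^2/C$ on which $|\hh_s-\frac12|\le\ell/4$.
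\end{Lemma}

\begin{proof}
By (\ref{h0}), on $S_s$ we have
\begin{equation}\label{near}
\left|\frac1{2u}-\frac12\right|\le\ell+C\tau^2|dB|^2+O_n(\nu).
\end{equation}
Thus $u=1+O(\tau^2+\ell)$ and $B=b+O(\nu+\delta)$, so $S_s$ avoids the boundary of $U_b$.

Suppose that $|dB|<\delta$ at a point of $S_s$. As $\delta^2\le b$ and $\nu=o(\ell)$, the right side of (\ref{near}) is then at most $2\ell$. This gives $|B-b|\le8b\ell<\delta$, contrary to admissibility. Hence $|dB|\ge\delta$ on $S_s$.

Now $d\hh_s=b^{-1}\partial_uh\,dB+d_qh$. Here $1/10\le|\partial_uh|\le C$, while
$$|d_qh|\le C\frac\nu b|dB|+O_n(\nu)=o(|dB|/b).$$
This gives the bounds on $d\hh_s$. It follows that $(q,s)\mapsto(\hh_s(q),s)$ is a proper submersion over a rectangle, hence a trivial bundle whose fibers are finite unions of circles. Around a point with $\hh_s=\frac12$ we have $|\hh_s-\frac12|\le\ell/4$ on a disc of radius $b\ell/C\ge\sigma^2/(10C)$. Comparing areas bounds the number of annuli.
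\end{proof}

Fix one of these families of annuli. Let $T(c,s)$ be the period of the Hamiltonian flow of $\hh_s$, for the form $\beta$, on its circle $\hh_s=c$. The frequency of $(\epsilon^2/b)\hh_s$ on this circle is
$$\omega(c,s)=\frac{2\pi\sigma^2s^2}{b\,T(c,s)} .$$
The next lemma takes the place of (\ref{twist}).

\begin{Lemma}\label{move}
For every $s\in[1,2]$ there is $c$ with $|c-\frac12|\le\ell/2$ and $\partial_s\omega(c,s)\ge\frac34\,\omega(c,s)$.
\end{Lemma}

\begin{proof}
By (\ref{h0}), $\partial_sh_0=\tau^2|dB|^2f(q,u,s)$, where $f$ is bounded together with its derivatives. Consider on $U_b$ the vector field
$$W=-\nu\,\frac f{\partial_uh_0}\Big|_{u=B/b}\nabla B .$$
Then $|W|=O(\nu)$ and $b^{-1}\partial_uh_0\,dB(W)=-\partial_sh_0$. Therefore
\begin{equation}\label{transport}
\partial_s\hh_s+d\hh_s(W)=O_n(\nu).
\end{equation}
The divergence of $W$ with respect to $\beta$ is
$$\operatorname{div}_\beta W=\operatorname{div}W+dB(W)/B=O(\nu/b)=O(\tau^2).$$
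For large $K$ it is at most $1/8$ in absolute value.

Fix an integer $p>10/\eta$ and let $\zeta(c)=\big(1-4(c-\frac12)^2/\ell^2\big)_+^p$, so that $|\zeta'|\le(4p/\ell)\zeta^{1-1/p}$. Integrating over our annulus, put
$$m(s)=\int\zeta(\hh_s)\,\beta=\int\zeta(c)\,T(c,s)\,dc .$$
The disc of Lemma \ref{band} gives $m\ge\sigma^5$. By (\ref{transport}), integration by parts and H\"older's inequality,
\begin{align*}
m'(s)&=\int\zeta(\hh_s)\operatorname{div}_\beta W\,\beta+O_n(\nu)\int|\zeta'(\hh_s)|\,\beta\\
&\le\frac m8+O_n(\nu/\ell)\,m^{1-1/p}\le\frac m8+O_n(\sigma^{\eta/2-5/p})\,m\le\frac m4 .
\end{align*}
Hence $\partial_sT\le T/4$ at some $c$ in the support of $\zeta$. At that point $\partial_s\log\omega\ge2/s-1/4\ge3/4$.
\end{proof}

We also need action-angle variables with polynomial bounds. The proof is in section \ref{s7}.

\begin{Lemma}\label{aa}
There is $D$ with the following property. Let $s_0\in[1,2]$ and $|c_*-\frac12|\le\ell/2$. For $|s-s_0|\le2\sigma^D$ there are coordinates $x\in\T$, $|I|\le\sigma^D$ on a part of our annulus, with $\beta=dI\wedge dx$, in which $\hh_s$ is an increasing function of $I$ alone, equal to $c_*$ at $I=0$. The map $(x,I,s)\mapsto q$ has $C^{12}$ norm at most $\sigma^{-D}$, and $T(c_*,s)\le\sigma^{-D}$.
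\end{Lemma}

\section{Proof of Theorem \ref{main}}\label{s5}

We first show that each admissible value is a barrier for most charges.

\begin{Lemma}\label{barrier}
There is a constant $C_1$ with the following property. Let $b$ be admissible and $d_b=C_1(\rho^2+b\delta)$. Then $d_b\le\sigma$. For all $s\in[1,2]$ outside a set of measure $\sigma^{-D}\mu^{1/4}$, there is no segment of trajectory in $\overline U\cap\{B>0\}$ on which $\A_e$ takes both values $b^2\pm d_b$.
\end{Lemma}

\begin{proof}
Fix an annulus and $s_0\in[1,2]$. Take $c_*$ from Lemma \ref{move}, and write the Hamiltonian of Theorem \ref{nf} in the coordinates of Lemma \ref{aa}. Then $\omega'(s_0)$ is bounded below by a power of $\sigma$, and $\omega''$ is bounded above by a power of $1/\sigma$. So Lemma \ref{param} applies with $\gamma=\sigma^{D}$ and $\varepsilon=\sigma^{-D}\mu$, after enlarging $D$. We cover $[1,2]$ by $O(1/\gamma)$ of its intervals and do this for each of the $O(\sigma^{-4})$ annuli. Thus, for $s$ outside a set of measure $\sigma^{-D}\mu^{1/4}$ (with a new $D$), no orbit of $H$ in $U_b$ joins $\{\hh_s<\frac12-\ell\}$ and $\{\hh_s>\frac12+\ell\}$.

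By parts (1) and (3) of Theorem \ref{nf},
$$\A_e\circ\Lambda=\frac{b^2}{4\hh_s^2}+O(\rho^2+b\delta).$$
Since $b^2\ell=b\delta/10$, we can fix $C_1$ so that $\A_e\circ\Lambda=b^2+d_b$ forces $\hh_s<\frac12-\ell$, and $\A_e\circ\Lambda=b^2-d_b$ forces $\hh_s>\frac12+\ell$. We have $d_b=C_1\sigma(\tau+\rho^{1-\eta})\le\sigma$ for large $K$ and small $\sigma$.

A segment as in the statement would contain a subsegment joining the two values on which $|\A_e-b^2|\le d_b$. This subsegment lies in the image of $\Lambda$, and its preimage is an orbit of the kind just excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The constant $K$ is now fixed. We apply Lemma \ref{barrier} to every $b\in J_*$. Reversing the orientation of $M$ and the sign of $B$ preserves (\ref{lorentz}) and $\A_e$, so we can do the same for negative values of $B$. The charges discarded in $[1/(2\sigma),1/\sigma]$ have total measure at most $\sigma^{-D}\max_b\mu^{1/4}$. Let $e$ be any other charge in this interval.

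For $b\in J$ we have
\begin{equation}\label{gap}
(b+\rho^{2-2\eta})^2-b^2\le3\sigma\rho^{1-2\eta}\le\sigma .
\end{equation}
By Lemma \ref{sard}, every subinterval of length $\sigma$ of $J^2=\{b^2:b\in J\}$ thus contains the square of an element of $J_*$.

Let $C_2=K^2+8\max_{\overline U}|dB|+3$. Consider a trajectory with $q(0)\in U$ and $|B(q(0))-B_0|<a$, in either direction of time. As long as $|B(q(t))^2-B(q(0))^2|\le C_2\sigma$, we have
\begin{equation}\label{root}
|B(q(t))-B(q(0))|\le3\sqrt{C_2\sigma}<a .
\end{equation}
This is clear if $B$ has not vanished along the way; otherwise $B(q(0))^2\le C_2\sigma$ and $B(q(t))^2\le2C_2\sigma$. During this time $|B-B_0|<2a$, so the trajectory stays in $U$ by (\ref{U}).

Suppose that $|B(q(t))^2-B(q(0))^2|$ reaches $C_2\sigma$. Up to the first such time there is a segment on which $|B|\ge K\sqrt\sigma$ and $B^2$ sweeps an interval of length $(C_2-K^2)\sigma$. The sign of $B$ is constant on it, say positive, and then the interval lies in $J^2$. Since $|\A_e-B^2|\le4\sigma\max|dB|$, the function $\A_e$ sweeps $[b^2-\sigma,b^2+\sigma]$ for some $b\in J_*$. This contradicts Lemma \ref{barrier}. So the trajectory stays in $U$, is complete, and satisfies (\ref{bound}) with $C=C_2$.

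Let $\EE$ be the set of charges for which this conclusion fails. It does not depend on $n$, because $C_2$ does not. As $\mu\le\sigma^{n/2}$, we have shown that
$$\big|\EE\cap[1/(2\sigma),1/\sigma]\big|\le\sigma^{n/8-D}$$
for every $n$ and all small dyadic $\sigma$. Hence $\EE$ is negligible.

Now let $B_0\neq0$, say $B_0>0$. Then $J=[B_0-2a,B_0+2a]$, and $\rho$ is comparable to $\sigma$. By (\ref{gap}) the squares of the elements of $J_*$ are $O(\sigma^{2-2\eta})$-dense in $J^2$, and $d_b=O(\sigma^{2-\eta})$. Along our trajectories $\A_e$ stays in $J^2$, so Lemma \ref{barrier} bounds its variation by $O(\sigma^{2-2\eta})$. This is (\ref{fine}) with $2\eta$ in place of $\eta$, and we add to $\EE$ the charges for which it fails. Finally $\nu=O(\sigma^2)$ here, so in the analytic case $\mu\le\exp(-1/(C\sigma^2))$. Summing over dyadic $\sigma$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trap}]
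Apply the theorem to $Q=\overline U\cap\{|B-B_0|\le a\}$, which satisfies its hypothesis by (\ref{U}). Given $N$, choose $U'\subset N$ and $a'$ as in (\ref{U}), and let $N_0=Q\cap U'\cap\{|B-B_0|<a'\}$. As in (\ref{root}), $B$ changes by at most $3\sqrt{C/e}$ along a trajectory starting in $N_0$. For large $e$ the trajectory cannot reach $\partial U'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{const}]
The upper bound follows from (\ref{fine}). For the lower bound, (\ref{lorentz}) gives
$$\frac d{dt}\A_e=-\frac2e\,\nabla^2B(\dot q,\dot q^\perp).$$
Start at a point $q_0$ with $\dot q^\perp$ parallel to $\nabla B$. After the time $\pi/(e|B(q_0)|)$ the position is unchanged and the velocity is reversed, up to $O(1/e)$. Meanwhile $\A_e$ has changed by $O(1/e^2)$. So $B^2$ has changed by $4|\nabla B(q_0)|/e+O(1/e^2)$.
\end{proof}

The last argument only needs $B(q_0)\ne0$. Thus the order $1/e$ in (\ref{bound}) is attained by every non-constant field on a closed connected surface.

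\begin{Remark}
Suppose $L$ is a regular circle with $B_0>0$ satisfying (\ref{twist}), and take for $U$ a thin annulus. Then $\hh_s=b/(2B)+O(\sigma^2)$ in $C^{20}$, so $|\partial_cT|\ge1/C$. We can then fix $s$ and use $c$ as the parameter in Lemma \ref{param}. No large charge has to be discarded, and we recover Castilho's theorem for smooth fields together with the bounds (\ref{bound}) and (\ref{fine}).
\end{Remark}

\section{The Homogeneous Case}\label{s6}

In this section we prove Theorem \ref{sharp}. For $B=f(\phi)/r$, dilations map trajectories to trajectories, and the motion reduces to a flow on a torus. Cornean, Herbst and Skibsted \cite{CHS} studied these fields and found spiraling orbits above a threshold energy, that is, for small charge. For large charge, escape will occur in the Arnold tongues of the reduced flow, and we estimate their widths.

Let $\mathcal G$ be the set of smooth $2\pi$-periodic functions $g$ with $\|g\|_{C^{10}}<1/100$. All constants are now uniform on $\mathcal G$, and $X\asymp X'$ means that $X/X'$ lies between two positive constants. Put
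$$\Phi(x)=x+g(x),\qquad f=(\Phi^{-1})',\qquad\phi=\Phi(x).$$
If $\dot q=(\cos\theta,\sin\theta)$, then $\dot\theta=-eB$, $\dot r=\cos(\theta-\phi)$ and $r\dot\phi=\sin(\theta-\phi)$. With $\theta$ as time and $\alpha=\Phi(x)-\theta$,
\begin{equation}\label{torus}
\frac{dx}{d\theta}=\epsilon\sin\alpha,\qquad\frac{d\log r}{d\theta}=-\epsilon\,\Phi'(x)\cos\alpha .
\end{equation}
Comparing the second equation with the linearization of the first, we find
\begin{equation}\label{jac}
r(\theta)\,\frac{\partial x(\theta)}{\partial x(0)}=r(0).
\end{equation}
Let $F_\epsilon:\R\to\R$ be the map $x(0)\mapsto x(2\pi)$.

\begin{Lemma}\label{escape}
If $F_\epsilon^N(x)-x-2\pi$ takes both signs for some $N$, then $1/\epsilon\in\EE_\infty$.
\end{Lemma}

\begin{proof}
The increasing diffeomorphism $\tilde F=F_\epsilon^N-2\pi$ has a non-empty periodic set of fixed points, and some $x$ is not fixed. The iterates of the open interval between $x$ and $\tilde F(x)$ are disjoint and lie between two fixed points. So $\sum_{m\in\Z}(\tilde F^m)'<\infty$ almost everywhere on this interval. For such an initial point, (\ref{jac}) gives $r(2\pi Nm)\to\infty$ as $m\to\pm\infty$. Since $d\log r/d\theta$ is bounded, $r\to\infty$. By choosing $r(0)$ we can start on any level curve.
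\end{proof}

From (\ref{torus}) we get $x(\theta)=x+\epsilon\big(\cos(\Phi(x)-\theta)-\cos\Phi(x)\big)+O(\epsilon^2)$, and then
$$F_\epsilon(x)=x+\pi\epsilon^2\Phi'(x)+\epsilon^3F_3(x,\epsilon),\qquad\|F_3\|_{C^2}\le C .$$
Let $N$ be large and $N^{-1/2}\le\epsilon\le2N^{-1/2}$. Then $F_\epsilon'=1+O(1/N)$ and $\partial_\epsilon F_\epsilon\asymp\epsilon$. Hence
\begin{equation}\label{dist}
\frac{\partial x(\theta')}{\partial x(\theta)}\asymp1\quad(0\le\theta,\theta'\le2\pi N),\qquad\partial_\epsilon F_\epsilon^N\asymp\sqrt N .
\end{equation}
There is a unique $\epsilon=\epsilon_N(g)$ in this range with $F_\epsilon^N(0)=2\pi$, and $1.9\le N\epsilon_N^2\le2.1$. Define
$$\Delta_N(g)=F^N_{\epsilon_N}(\pi/N)-\pi/N-2\pi=O(1/N).$$
By (\ref{dist}), $F_\epsilon^N(x)-x-2\pi$ has opposite signs at $0$ and $\pi/N$ for all $\epsilon$ in an interval of length $|\Delta_N|/(C\sqrt N)$ adjacent to $\epsilon_N$. Lemma \ref{escape} gives
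\begin{equation}\label{tongue}
\big|\EE_\infty\cap[\sqrt N/2,\sqrt N]\big|\ge\sqrt N\,|\Delta_N(g)|/C .
\end{equation}
The next lemma, proved in section \ref{s7}, allows us to open this tongue with a single harmonic of order $O(N)$.

\begin{Lemma}\label{open}
There are $C$ and $D$ such that the following holds for large $N$ and all $g\in\mathcal G$. The derivative of $\Delta_N$ at $g$ satisfies $|d\Delta_N(\xi)|\le C\sqrt N\max|\xi|$. There is $\xi=\cos kx$ or $\xi=\sin kx$, with an integer $0<k\le CN$, such that
$$|d\Delta_N(\xi)|\ge N^{-1/4}/C .$$
For this $\xi$, $|\partial_t^2\Delta_N(g+t\xi)|\le N^D$ as long as $g+t\xi\in\mathcal G$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take integers $N_j$ and positive numbers $\delta_j$, with $N_1$ large, such that
$$N_{j+1}\ge2N_j,\qquad\delta_j\le N_j^{-D-12},\qquad\delta_{j+1}\le\delta_j^2 .$$
Let $g_0=0$. Given $g_{j-1}$, let $\xi_j$ be the harmonic of Lemma \ref{open} for $N_j$ and $g_{j-1}$. The values of $\Delta_{N_j}$ at $g_{j-1}$ and at $g_{j-1}+\delta_j\xi_j$ differ by at least $\delta_jN_j^{-1/4}/(2C)$. We let $g_j$ be one of these two functions with
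$$|\Delta_{N_j}(g_j)|\ge\delta_jN_j^{-1/4}/(4C).$$
Since $\|\delta_j\xi_j\|_{C^{10}}=O(N_j^{-2})$, all these functions lie in $\mathcal G$. So does $g=\lim g_j$, which is smooth for the choices made below. The steps after the $j$-th change $\Delta_{N_j}$ by $O(\sqrt{N_j}\,\delta_j^2)=o(\delta_jN_j^{-1/4})$. By (\ref{tongue}), the field given by $g$ satisfies
$$|\EE_\infty\cap[R,\infty)|\ge\delta_{j+1}\qquad\text{for }\sqrt{N_j}/2\le R\le\sqrt{N_{j+1}}/2 .$$

For (1) take $N_{j+1}=N_j^2$ and $\delta_j=N_j^{-m_j}$, where $m_j\ge D+12$ increases to infinity. Then $g$ is smooth. If $m_j$ increases slowly enough, then for large $j$ the number $\delta_{j+1}=N_j^{-2m_{j+1}}$ exceeds $\varphi(R)$ for all $R\ge\sqrt{N_j}/2$.

For (2) take $N_{j+1}=2N_j$ and $\delta_j=\exp(-\kappa N_j/8)$. Then $g$ is analytic, because $\xi_j$ has frequency at most $CN_j$. Moreover $\delta_{j+1}\ge\exp(-\kappa R^2)$ for $R\ge\sqrt{N_j}/2$.
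\end{proof}

\section{Technical Proofs}\label{s7}

\begin{proof}[Proof of Lemma \ref{aver}]
The function $G$ is bounded in every $C^k$ on a fixed neighborhood of $Y\times\T\times[1/2,3]$, uniformly in $b$ and $\sigma$. Suppose that $h=O(1)$ and $P=O(\nu^j)$ in every $C^k$. On a slightly smaller neighborhood, $\phi_\xi$ is then $O(\nu^{j+1})$-close to the identity in every $C^k$. By (\ref{step}), $P_+=O(\nu^{j+1})$ in every $C^k$. The first step does not change $h$, since $\av P=0$ initially. So $n$ steps prove the smooth case.

In the analytic case we follow Neishtadt \cite{Ne}. The function $G$ is holomorphic and bounded on a fixed complex neighborhood. After one step, $|P|\le C\nu$ and $|dh|\le C$ on a complex neighborhood $\mathcal D_0$ of fixed width $r_0$. Let $\mathcal D_j$ have width $r_0-jA\nu$, with $A$ a large constant. Write $P_j$ for the remainder after $j$ further steps, and $p_j=\sup_{\mathcal D_j}|P_j|$.

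Suppose that $p_i\le2^{-i}p_0$ for $i\le j$. On $\mathcal D_{j+1/2}$, Cauchy's estimate bounds $dP_j$, $d\partial_\theta\chi$ and $V_\chi$ by $Cp_j/(A\nu)$. It also gives $|dh|\le C+\sum_{i<j}Cp_i/(A\nu)\le C'$. Hence $\phi_\xi$ moves points by at most $Cp_j/A$, and maps $\mathcal D_{j+1}$ into $\mathcal D_{j+1/2}$. By (\ref{step}), $p_{j+1}\le C''p_j/A\le p_j/2$.

We can make $\lfloor r_0/(2A\nu)\rfloor$ such steps. The total displacement and the total change of $h$ are $O(\sum p_j)=O(\nu)$. Cauchy's estimate on the remaining width $r_0/2$ gives the $C^{20}$ bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{aa}]
Call a quantity \emph{moderate} if it is $O_n(\sigma^{-D})$ for some $D$ independent of $n$. On the annulus the derivatives of $\hh_s(q)$ in $(q,s)$ are moderate, and so are $1/|d\hh_s|$, $1/\ell$ and $1/B$.

By the inverse function theorem, each point of the circle $\{\hh_{s_0}=c_*\}$ is the center of a box in $(q,s)$-space with coordinates $(y,c,s)$. Here $c=\hh_s(q)$, and $y$ is a linear coordinate along the tangent to the circle, in one of finitely many fixed charts. The side of the box is a fixed power of $\sigma$, and the change of coordinates and its inverse have moderate derivatives.

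The circle meets each box in a single arc. A maximal set of points separated by a higher power of $\sigma$ shows that moderately many boxes cover it, so its length is moderate. Cut it into moderately many arcs, each lying well inside the box centered at its initial point. For $(c,s)$ within a higher power of $\sigma$ of $(c_*,s_0)$, the transversals $y=0$ of these boxes cut the circle $\{\hh_s=c\}$ in the same way.

In a box, $\beta=f\,dc\wedge dy$ on the slices $s=$ constant, where $1/f$ and the derivatives of $f$ are moderate. Time along the flow of $\hh_s$ is $\int f\,dy$, and the next transversal is a graph $y=y(c,s)$ with moderate derivatives. So the time $t(q,s)$ counted from the first transversal, and the period $T(c,s)$, are sums of moderately many terms that are moderate together with their derivatives. Also $1/T$ is moderate, since the circle crosses a box. Put
$$x=\frac{2\pi t}T,\qquad I=\frac1{2\pi}\int_{c_*}^cT(c',s)\,dc' .$$
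Then $dI\wedge dx=dc\wedge dt=\beta$. The map $(q,s)\mapsto(x,I,s)$ has moderate derivatives and Jacobian $B$, so its inverse has moderate derivatives too.
\end{proof}

\begin{proof}[Proof of Lemma \ref{open}]
Let $\epsilon=\epsilon_N(g)$. Let $x_0(\theta)$ and $x_1(\theta)$ solve (\ref{torus}) with initial values $0$ and $\pi/N$, and put $\alpha_i=\Phi(x_i)-\theta$. Variation of constants gives
\begin{equation}\label{var}
d\Delta_N(\xi)=\epsilon\sum_{i=0,1}\int_0^{2\pi N}J_i(\theta)\cos\alpha_i(\theta)\,\xi(x_i(\theta))\,d\theta,
\end{equation}
where
$$J_1=\frac{\partial x_1(2\pi N)}{\partial x_1(\theta)},\qquad J_0=-\frac{\partial_\epsilon F^N_\epsilon(\pi/N)}{\partial_\epsilon F_\epsilon^N(0)}\,\frac{\partial x_0(2\pi N)}{\partial x_0(\theta)} .$$
The term $i=0$ accounts for the variation of $\epsilon_N$. By (\ref{dist}), $|J_i|\asymp1$, which gives the upper bound.

For a harmonic $\xi$ of frequency $O(N)$, the right side of the first equation (\ref{torus}) for $g+t\xi$ has first and second derivatives $O(N)$ in $(x,\epsilon,t)$. Variation of constants and (\ref{dist}) bound the first and second derivatives of $F_\epsilon^N$ by powers of $N$. The same then holds for $\epsilon_N$ and $\Delta_N$. It remains to prove the lower bound.

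\emph{Stationary phase.} We insert $\xi=\exp(ikx)$ in (\ref{var}), with $AN\le k\le2AN$ and $A$ a large constant. The phase is $k\epsilon$ times $x_i/\epsilon$, and $(x_i/\epsilon)'=\sin\alpha_i$, where $\alpha_i'=-1+O(\epsilon)$. The critical points are the maxima $\alpha_i=-2\pi m$ and the minima $\alpha_i=-2\pi m-\pi$, at which $(x_i/\epsilon)''$ equals $-1$ and $1$ respectively.

Split the integrals by a $\pi$-periodic partition of unity in $\alpha_i$ with one critical point in each piece. Keep the pieces with $2\le m\le N-4$; the others contribute $O(\epsilon)$. The derivatives of the phases and amplitudes are uniformly bounded, so
\begin{equation}\label{sp}
|d\Delta_N(\exp(ikx))|\ge\sqrt{\frac{2\pi\epsilon}k}\left(|\Sigma(k)|-\frac{CN}{k\epsilon}\right)-C\epsilon,\qquad\Sigma(k)=\sum_j z_jc_j\exp(ikt_j).
\end{equation}
Here $t_j$ runs over the critical values of $x_0$ and $x_1$ that we kept. The $c_j$ are real with $|c_j|\asymp1$, and $z_j=1$ at maxima, $z_j=i$ at minima.

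\emph{Separation of the critical values.} Let $S(x)$ be the value, at the moment when $\alpha=0$, of the solution with initial value $x$. For bounded $x$ this moment is bounded, so $S'=1+O(\epsilon)$. The $m$-th maximum of $x_i$ is $S(F_\epsilon^m(x_i(0)))$. We have $0<\pi/N<F_\epsilon(0)$ with gaps $\asymp1/N$. By (\ref{dist}) the maxima of $x_0$ and $x_1$ therefore interlace with gaps $\asymp1/N$.

Since $x_0(\theta+2\pi N)=x_0(\theta)+2\pi$, the maximum of $x_0$ with index $N-1$ exceeds the one with index $0$ by $2\pi$. Hence the maxima that we kept are $d/N$-separated modulo $2\pi$, for a constant $d>0$. The same holds for the minima.

\emph{Mean square.} We argue as in Ingham's inequality \cite{In}. Fix a smooth $w\ge0$ supported in $(1,2)$ with $\int w=1$, and let $\hat w(y)=\int w(t)\exp(ity)\,dt$. The function $|\operatorname{Im}\hat w|$ is continuous, less than $1$, and tends to $0$ at infinity. So its supremum $\vartheta$ is less than $1$. By Poisson summation,
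$$\frac1{AN}\sum_kw\Big(\frac k{AN}\Big)|\Sigma(k)|^2=\sum_{j,l}\sum_{m\in\Z}c_jc_l\operatorname{Re}\Big(z_j\bar z_l\,\hat w\big(AN(t_j-t_l+2\pi m)\big)\Big).$$
By the separation, the terms with $|t_j-t_l+2\pi m|\ge d/(2N)$ add up to $O(N/A^2)$. The diagonal terms give $\sum c_j^2$. The remaining terms pair a maximum with a minimum, and each index belongs to at most one such pair. A pair contributes at least $-2\vartheta|c_jc_l|\ge-\vartheta(c_j^2+c_l^2)$. The whole sum is thus at least $(1-\vartheta)\sum c_j^2-O(N/A^2)$.

So for large $A$ there is $k\in[AN,2AN]$ with $|\Sigma(k)|\ge\sqrt N/C$, where $C$ does not depend on $A$. On the other hand $N/(k\epsilon)\le\sqrt N/A$. Fixing $A$ large, we obtain from (\ref{sp}) that $|d\Delta_N(\exp(ikx))|\ge N^{-1/4}/C$. The lemma follows by taking the real or the imaginary part.
\end{proof}

\end{document}
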